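\documentclass[aps,prd,amsfonts,amssymb,amsmath,onecolumn,eqsecnum]{revtex4}

\begin{document}

\title{Regular vacuum polarization and stress-energy for de Sitter black holes which are not lukewarm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum scalar field on a lukewarm black hole, whose event and cosmological horizons have the same temperature, has a static state with regular vacuum polarization on both horizons. We prove that the equality of the temperatures is not needed. On every non-extremal Reissner-Nordstr\"om-de Sitter black hole, including Schwarzschild-de Sitter, and for every field with $m^{2}+\xi R>0$, we construct a static, spherically symmetric, time-reversal invariant Hadamard state in the region between the horizons. Its vacuum polarization, its stress-energy tensor and all its other renormalized local expectation values are smooth on the future and past branches of both horizons. At each horizon they agree to all orders with their values in the thermal state at the temperature of that horizon. The obstruction found by Kay and Wald therefore need not appear in any local expectation value.
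\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In semi-classical gravity a quantum field acts on the geometry through its renormalized stress-energy tensor (RSET),
\begin{equation*}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\langle T_{\mu\nu}\rangle_{\rm ren}.
\end{equation*}
A basic question about any black hole is therefore whether it admits a state, with the symmetries of the metric, in which the RSET and the vacuum polarization $\langle\phi^{2}\rangle_{\rm ren}$ are regular on the horizons.

A black hole in de Sitter space has two horizons bounding its static region, and their temperatures agree only in the lukewarm case \cite{mellor}. For that case Winstanley and Young \cite{wy} showed that $\langle\phi^{2}\rangle_{\rm ren}$ is finite on both horizons in the thermal state. Breen and Ottewill found the horizon values of $\langle\phi^{2}\rangle_{\rm ren}$ and of the RSET \cite{bo1}, and gave numerical evidence that the RSET is regular \cite{bo2}. Smoothness of all local expectation values in this state now follows from the construction of Hartle-Hawking states by Sanders \cite{sanders} (see also \cite{gerard}). All these results need equal temperatures to give regularity on both horizons.

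For unequal temperatures the known results are mostly negative. Kay and Wald \cite{kay} proved that Schwarzschild-de Sitter space-time has no stationary quasi-free state which is Hadamard across both bifurcate horizons. Unruh-type states \cite{brum,hwz} are Hadamard across the two future horizons, but they are not time-reversal invariant, and a net energy flux makes the RSET singular on the past horizons. Morgan {\em et al.} \cite{mtwy} derived an integral constraint which an RSET regular on both horizons must obey. They showed that in two dimensions it forces the temperatures to be equal, and they inferred from the Kay-Wald theorem that it fails on Schwarzschild-de Sitter black holes. The work closest to ours is that of Akhmedov and Bazarov \cite{ab}, who proposed using non-Planckian frequency distributions to cancel the leading part of the RSET near both horizons. Their candidate states in general carry a flux.

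Here we show that, in four dimensions, static states with regular expectation values on both horizons exist whatever the two temperatures are. Regularity holds to all orders and for all local observables at once. We use non-thermal occupation numbers, as in \cite{ab}, but let them depend on the angular momentum $\ell$. Modes with large $\ell$ are trapped close to one horizon or the other. By adjusting their populations we can cancel, order by order, the singularities caused by the modes which travel between the horizons. This does not contradict \cite{kay}, because the Hadamard condition on a horizon also constrains correlations between {\em distinct} points.

The paper is organized in the following way. In section \ref{sec:method} we define the class of states, state the result precisely and prove the bounds on the field modes which we need. The occupation numbers are chosen in section \ref{sec:choice}, and regularity is proved in section \ref{sec:regular}. Section \ref{sec:conc} contains our conclusions. We use the signature $(-,+,+,+)$, set $\hbar=c=k_{B}=1$ and fix an arbitrary unit of length. The letters $C$ and $\epsilon$ denote positive constants which may change from line to line, but which never depend on $\ell$ or on the frequency $\omega$.

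\section{General Method to Construct Static States}
\label{sec:method}

\subsection{Geometry and Field Modes}
\label{sec:geometry}

We take the metric
\begin{equation}
ds^{2}=-f\,dt^{2}+f^{-1}dr^{2}+r^{2}\left(d\theta^{2}+\sin^{2}\theta\,d\varphi^{2}\right).
\end{equation}
The function $f(r)$ is smooth near an interval $[r_{+},r_{c}]$ with $r_{+}>0$, is positive in its interior (the static region) and has simple zeros at its ends. The field obeys $(\nabla_{\mu}\nabla^{\mu}-\mu^{2})\phi=0$, and we assume that
\begin{equation}
\mu^{2}=m^{2}+\xi R>0\qquad\mbox{on }[r_{+},r_{c}].
\label{eq:mu}
\end{equation}
The main example is $f=1-2M/r+Q^{2}/r^{2}-\Lambda r^{2}/3$, for which $\mu^{2}=m^{2}+4\xi\Lambda$. Condition (\ref{eq:mu}) then covers the massless and massive conformally coupled fields studied numerically in \cite{wy}.

The labels $a,b\in\{+,c\}$ refer to the two horizons. We write
\begin{equation}
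\kappa_{a}=\tfrac12|f'(r_{a})|,\quad T_{a}=\frac{\kappa_{a}}{2\pi},\quad
n_{T}=\frac{1}{e^{\omega/T}-1},\quad n_{a}=n_{T_{a}},\quad
\lambda=\ell+\tfrac12,\quad \Omega=1+\omega ,
\end{equation}
with $n_{T}=0$ for $T=0$. In terms of the tortoise co-ordinate $z$, with $dz=dr/f$, a mode $e^{-i\omega t}Y_{\ell m}u(z)/r$ satisfies
\begin{equation}
H_{\ell}u\equiv-\partial_{z}^{2}u+{\cal V}u=\omega^{2}u,\qquad
{\cal V}=f\left[\frac{\lambda^{2}-1/4}{r^{2}}+\mu^{2}+\frac{f'}{r}\right].
\label{eq:radial}
\end{equation}

For each horizon we use a co-ordinate $y$ which tends to $-\infty$ there, namely $y_{+}=\kappa_{+}z+{\rm const}$ or $y_{c}=-\kappa_{c}z+{\rm const}$. The function $X=e^{2y}$ is smooth in $r$ and has a simple zero at $r_{a}$. We fix the constant by requiring $f/(\kappa_{a}r)^{2}=X+O(X^{2})$. With $\nu=\omega/\kappa_{a}$, and a dot for $d/dy$, the radial equation becomes
\begin{equation}
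\ddot u=(q-\nu^{2})u,\qquad q=\lambda^{2}w(X)+v(X),\qquad w=X+O(X^{2}),\quad v=O(X),
\label{eq:radialy}
\end{equation}
where $w$ and $v$ are smooth and independent of $\ell$ and $\omega$. We omit the label $a$ on $y$, $X$, $\nu$ and $q$ when the horizon is understood. Kruskal co-ordinates for horizon $a$ are
\begin{equation}
U=e^{y-\kappa_{a}t},\qquad V=e^{y+\kappa_{a}t},\qquad UV=X .
\label{eq:kruskal}
\end{equation}
The static region is the quadrant $U,V>0$. Its boundary $UV=0$ consists of the future and past horizons and their bifurcation sphere.

For $u=r\psi$ of compact support, integration by parts gives
\begin{equation}
\int\bar u\,H_{\ell}u\,dz=\int\left\{r^{2}|\partial_{z}\psi|^{2}+f\left[\ell(\ell+1)+\mu^{2}r^{2}\right]|\psi|^{2}\right\}dz .
\label{eq:form}
\end{equation}
Thus $H_{\ell}$ is positive. Its potential decays exponentially at both ends, so ordinary scattering theory on the line applies \cite{deift}, without bound states. For $\omega>0$ let $u^{b}$ be the mode emitted by horizon $b$:
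\begin{equation}
u^{b}\sim e^{i\nu y}+{\cal R}^{b}e^{-i\nu y}\quad\mbox{at horizon }b,\qquad
u^{b}\sim{\cal T}^{b}e^{-i\nu y}\quad\mbox{at the other horizon}.
\end{equation}
These modes satisfy
\begin{equation}
|{\cal R}^{b}|^{2}+|{\cal T}^{b}|^{2}=1,\qquad
|u^{+}\partial_{z}u^{c}-u^{c}\partial_{z}u^{+}|=2\omega|{\cal T}^{b}| .
\label{eq:wronskian}
\end{equation}
The spectral measure of $H_{\ell}$ has the real kernel $\sum_{b}u^{b}(z)\bar u^{b}(z')\,d\omega/2\pi$.

\subsection{Two-point Function}

Let $G_{0}(x,x')$ be the Wightman function of the ground (Boulware) state. For a family of real measurable functions $N^{b}_{\ell}(\omega)$ we define $G_{N}=G_{0}+D[N]$, where
\begin{equation}
D[N](x,x')=\frac{1}{4\pi^{2}rr'}\sum_{\ell=0}^{\infty}\lambda P_{\ell}(\cos\gamma)\int_{0}^{\infty}\frac{d\omega}{\omega}\cos\omega(t-t')\sum_{b}N^{b}_{\ell}(\omega)\,\Re\left[u^{b}(z)\bar u^{b}(z')\right]
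\label{eq:D}
\end{equation}
and $\gamma$ is the angle between the points. The choice $N^{b}_{\ell}=n_{T}$ gives the thermal two-point function, which we denote by $G_{T}$. We call $N$ {\em admissible} if
\begin{equation}
0\le N^{b}_{\ell}(\omega)\le C\omega^{-1}e^{-\epsilon\omega}.
\label{eq:admissible}
\end{equation}

We show in section \ref{sec:sums} that $D[N]$ is smooth in the static region for admissible $N$. It is a real, symmetric solution of the field equation in each argument. It is also of positive type, because $\cos\omega(t-t')$, $P_{\ell}(\cos\gamma)$ and $\Re[u^{b}(z)\bar u^{b}(z')]$ all are. Hence $G_{N}$ is positive and has the correct commutator, and it defines a quasi-free state. This state is Hadamard in the static region, since $G_{N}$ differs by a smooth function from the Hadamard two-point function $G_{T_{a}}$ (see below). By (\ref{eq:D}) it is invariant under time translations, rotations and time reversal. In particular it carries no energy flux.

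\subsection{Renormalized Expectation Values}
\label{sec:result}

By a {\em local observable} ${\cal O}$ we mean a polynomial in $\phi$ and its covariant derivatives at one point, with smooth geometric coefficients, renormalized by Hadamard point-splitting \cite{hw}. Examples are $\phi^{2}$ and $T_{\mu\nu}$. In a quasi-free state, $\langle{\cal O}\rangle_{\rm ren}$ is a polynomial in the coincidence limits of derivatives of $G-G_{\rm sing}$, where $G_{\rm sing}$ does not depend on the state. The renormalization ambiguities involve only smooth curvature terms and play no role here.

We say that a state is {\em regular on horizon $a$} if, for every ${\cal O}$, the Kruskal components of $\langle{\cal O}\rangle_{\rm ren}$ extend to $C^{\infty}$ functions on $U,V\ge0$. This implies both the finiteness of $\langle\phi^{2}\rangle_{\rm ren}$ studied in \cite{wy} and the regularity of the RSET studied in \cite{mtwy,bo2}.

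We use the following theorem of Sanders \cite{sanders}. Suppose that a globally hyperbolic space-time has a static bifurcate Killing horizon with constant surface gravity $\kappa$ and a wedge reflection. Suppose also that $\mu^{2}$ is positive and invariant under the Killing flow and the reflection. Then there is a quasi-free Hadamard state on the whole space-time whose restriction to a static wedge is the thermal state at temperature $\kappa/2\pi$.

We apply this to the region $UV>-X_{0}$, with $X_{0}>0$ small, which extends the static region across horizon $a$ only. Here $U=V$ is a Cauchy surface and $(U,V)\mapsto(-U,-V)$ is a wedge reflection. It follows that $G_{T_{a}}$ is Hadamard and is regular on horizon $a$. For a lukewarm black hole this one state serves for both horizons. Our result removes the lukewarm condition.

\medskip
\noindent{\bf Theorem.} {\em Let $f$ and $\mu^{2}$ be as in section \ref{sec:geometry}, with no relation assumed between $T_{+}$ and $T_{c}$. There is an admissible $N$ such that the state $G_{N}$ is regular on both horizons. For each horizon $a$ and each local observable ${\cal O}$, the Kruskal components satisfy
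\begin{equation}
\langle{\cal O}\rangle_{\rm ren}^{N}-\langle{\cal O}\rangle_{\rm ren}^{T_{a}}=O\left(|r-r_{a}|^{k}\right)\qquad\mbox{for every }k,
\label{eq:main}
\end{equation}
together with all their derivatives, uniformly for bounded $U$ and $V$. Moreover, for any $T\ge0$ there is a sequence of such states for which $G_{N}-G_{T}\to0$, with all derivatives, uniformly for $x,x'$ in compact subsets of the static region.}

\subsection{Modes with Large Angular Momentum}
\label{sec:largel}

We first describe a mode by its data on horizon $a$. Define column vectors
\begin{equation}
\Phi_{0}=\begin{pmatrix}\cos\nu y\\ \nu^{-1}\sin\nu y\end{pmatrix},\qquad
\Phi_{j+1}(y)=\int_{-\infty}^{y}\frac{\sin\nu(y-\tilde y)}{\nu}\,q(\tilde y)\Phi_{j}(\tilde y)\,d\tilde y .
\label{eq:volterra}
\end{equation}
Each $\Phi_{j}$ is a polynomial of degree $j$ in $\lambda^{2}$, with coefficients independent of $\ell$. For $y\le0$ we have $|q|\le C\lambda^{2}X$. Since $|\nu^{-1}\sin\nu y|\le|y|$, induction on $j$ gives
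\begin{equation}
|\Phi_{j}|+|\dot\Phi_{j}|\le C\Omega\,(1+|y|)\,(C\lambda^{2}X)^{j}\qquad(y\le0),
\label{eq:Phibound}
\end{equation}
with $C$ independent of $j$. The series $\Phi=\sum_{j}\Phi_{j}$ therefore converges near the horizon. Its two components, continued to all $y$, are a real basis of solutions of (\ref{eq:radialy}) with unit Wronskian, and they are continuous in $\omega\ge0$.

We write $u^{b}=\Phi^{\top}{\bf d}$ with ${\bf d}\in\mathbb{C}^{2}$, and introduce the real symmetric $2\times2$ matrix
\begin{equation}
\Pi^{ab}_{\ell}(\omega)=\frac{\Re\,({\bf d}{\bf d}^{\dagger})}{4\nu^{2}},\qquad\mbox{so that}\qquad
\Re\left[u^{b}(y)\bar u^{b}(y')\right]=4\nu^{2}\,\Phi(y)^{\top}\Pi^{ab}_{\ell}\,\Phi(y').
\label{eq:Pi}
\end{equation}
It describes, at horizon $a$, the mode emitted by horizon $b$. We also need
\begin{equation}
S(\sigma)=\begin{pmatrix}\cos\nu\sigma&\nu^{-1}\sin\nu\sigma\\-\nu\sin\nu\sigma&\cos\nu\sigma\end{pmatrix},\qquad
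{\bf e}=\begin{pmatrix}0\\1\end{pmatrix},\qquad
\sigma_{\lambda}=\ln\frac{\lambda}{2}-\frac{\arg\Gamma(1+i\nu)}{\nu},
\end{equation}
where the argument is continuous and vanishes at $\nu=0$. Note that $S(\sigma+\tilde\sigma)=S(\sigma)S(\tilde\sigma)$, and that
\begin{equation}
\|S(\pm\sigma_{\lambda})\|\le C(\Omega+\ln\lambda)\qquad(\lambda\ge1).
\label{eq:Sbound}
\end{equation}

Let $I$ be a compact interval of $z$. We shall show that there are constants $\lambda_{0}\ge1$ and $y_{0}<0$ such that, whenever $\lambda\ge\lambda_{0}\Omega^{2}$,
\begin{eqnarray}
&&|u^{b}(z)|\le C\omega e^{-\epsilon\lambda}\qquad(z\in I),
\label{eq:barrier}\\
&&\int_{-\infty}^{y_{0}}X|u^{b}|^{2}dy_{a}\le C\omega^{2}e^{-\epsilon\lambda},\qquad\|\Pi^{ab}_{\ell}\|\le Ce^{-\epsilon\lambda}\qquad(b\ne a),
\label{eq:tunnel}\\
&&\Pi^{aa}_{\ell}=S(\sigma_{\lambda})\left[{\bf e}{\bf e}^{\top}+O(\lambda^{-1/2})\right]S(\sigma_{\lambda})^{\top}.
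\label{eq:reflect}
\end{eqnarray}
The last formula expresses the Bessel function approximation of Candelas \cite{candelas}. We need it with an error bound which is uniform in $\omega$.

Put $\zeta=\lambda e^{y}$. Take $y_{0}$ so negative that the regions $y_{+}\le y_{0}$ and $y_{c}\le y_{0}$ are disjoint and do not meet $I$. By (\ref{eq:radialy}) we can also arrange that, for large $\lambda$ and $y\le y_{0}$,
\begin{equation}
\dot q\ge\zeta^{2},\qquad q\ge\tfrac12\zeta^{2},\qquad|q-\zeta^{2}|\le C\lambda^{-2}(\zeta^{2}+\zeta^{4}).
\label{eq:qbounds}
\end{equation}
Let $u=u^{b}$ and $\rho=|u|^{2}$. The quantity $E=|\dot u|^{2}+(\nu^{2}-q)\rho$ obeys $\dot E=-\dot q\rho$. Integrating this at each horizon gives
\begin{equation}
J_{a}\equiv\int_{-\infty}^{y_{0}}\zeta^{2}\rho\,dy_{a}\le E_{a}+C\lambda^{2}\rho\big|_{y_{a}=y_{0}} .
\label{eq:energy}
\end{equation}
Here $E_{a}$ is the limit of $E$ at horizon $a$. It equals $2\nu^{2}(1+|{\cal R}^{b}|^{2})$ if $a=b$, and $2\nu^{2}|{\cal T}^{b}|^{2}$ otherwise.

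On the compact interval where both $y_{a}\ge y_{0}-2$ we have ${\cal V}-\omega^{2}\ge\epsilon^{2}\lambda^{2}$, provided $\lambda_{0}$ is large. There $\partial_{z}^{2}\rho\ge2\epsilon^{2}\lambda^{2}\rho$. Each interval $y_{0}-2\le y_{a}\le y_{0}-1$ contains a point at which $\rho\le CJ_{a}$. Applying the maximum principle between these two points, we find
\begin{equation}
\rho\le C(J_{+}+J_{c})e^{-\epsilon\lambda}\qquad\mbox{where both }y_{a}\ge y_{0}-\tfrac12 .
\label{eq:max}
\end{equation}
We insert this in (\ref{eq:energy}) and sum over $a$. For large $\lambda_{0}$ the last term can be absorbed on the left, so $J_{+}+J_{c}\le C\omega^{2}$. Then (\ref{eq:max}) gives (\ref{eq:barrier}).

Derivatives are controlled by the Sobolev inequality and (\ref{eq:radial}). For any solution, all $\ell$ and $\omega$, and fixed $p$ and $d>0$,
\begin{equation}
|\partial_{z}^{p}u(z)|^{2}\le C(\lambda+\omega)^{2p+4}\int_{z-d}^{z+d}|u|^{2}d\tilde z .
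\label{eq:sobolev}
\end{equation}
Thus $\partial_{z}u^{b}$ is also $O(\omega e^{-\epsilon\lambda})$ where both $y_{a}\ge y_{0}$. Evaluating the Wronskian (\ref{eq:wronskian}) there gives $|{\cal T}^{b}|\le C\omega e^{-\epsilon\lambda}$. The first bound in (\ref{eq:tunnel}) now follows from (\ref{eq:energy}). The second follows because ${\bf d}={\cal T}^{b}(1,-i\nu)^{\top}$ when $b\ne a$.

To prove (\ref{eq:reflect}) we take $b=a$. Multiply the inequality $\ddot\rho\ge(\zeta^{2}-2\nu^{2})\rho$ by $\zeta^{2}$ and integrate by parts twice. The boundary terms at $y_{0}$ are exponentially small, so
\begin{equation}
\int_{-\infty}^{y_{0}}\zeta^{4}\rho\,dy\le(4+2\nu^{2})J_{a}+C\omega^{2}e^{-\epsilon\lambda}\le C\omega^{2}\Omega^{2}.
\label{eq:zeta4}
\end{equation}
We compare $u$ with $\chi=-[\sinh(\pi\nu)/\pi\nu]^{1/2}K_{i\nu}(\zeta)$. This real function solves $\ddot\chi=(\zeta^{2}-\nu^{2})\chi$, decays as $y\to\infty$, and behaves as $\nu^{-1}\sin\nu(y+\sigma_{\lambda})$ as $y\to-\infty$ \cite{dlmf}. The two integrations used for (\ref{eq:energy}) and (\ref{eq:zeta4}), now over the whole line, give
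\begin{equation}
\int\zeta^{2}\chi^{2}dy=\tfrac12,\qquad\int\zeta^{4}\chi^{2}dy\le C\Omega^{2}.
\end{equation}
As in (\ref{eq:sobolev}), $\chi$ and $\dot\chi$ are then bounded at $y_{0}$ by a power of $\lambda$.

The Wronskian $W=u\dot\chi-\dot u\chi$ is therefore $O(\omega e^{-\epsilon\lambda})$ at $y_{0}$, and it satisfies $\dot W=(\zeta^{2}-q)u\chi$. Write the asymptotic form of the mode as
\begin{equation}
u\sim A\cos\nu(y+\sigma_{\lambda})+B\nu^{-1}\sin\nu(y+\sigma_{\lambda}),\qquad{\bf d}=S(\sigma_{\lambda})(A,B)^{\top}.
\end{equation}
Then $A=W(-\infty)$, and (\ref{eq:qbounds}) with the Cauchy-Schwarz inequality gives $|A|\le C\omega\Omega^{2}\lambda^{-2}$. The emitted wave has unit amplitude, which means that $|A-iB/\nu|=2$. Hence $(A,B)^{\top}/2\nu$ is a phase times ${\bf e}$, up to an error $O(\Omega^{3}\lambda^{-2})=O(\lambda^{-1/2})$. This proves (\ref{eq:reflect}).

From now on $\lambda_{0}$ and $y_{0}$ refer to one fixed choice of $I$, unless we say otherwise.

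\subsection{Convergence of the Mode Sums}
\label{sec:sums}

The remaining modes need only two crude bounds, valid for all $\ell$, $\omega$ and $z$:
\begin{equation}
\|\Pi^{ab}_{\ell}(\omega)\|\le C\lambda,\qquad\int_{0}^{\infty}|u^{b}(z)|^{2}\frac{d\omega}{\omega^{2}}\le C(1+|z|).
\label{eq:crude}
\end{equation}

For $\omega\ge1$ the first bound follows from $|{\cal R}^{b}|,|{\cal T}^{b}|\le1$. For $\omega\le1$ and $\lambda\ge4\lambda_{0}$ it follows from (\ref{eq:Sbound}), (\ref{eq:tunnel}) and (\ref{eq:reflect}). This leaves $\omega\le1$ and finitely many $\ell$. Consider the two solutions which behave as $e^{-i\nu y}$, one at each horizon. They are continuous in $\omega\ge0$, and their Wronskian in $z$ has modulus $2\omega/|{\cal T}^{b}|$. This Wronskian cannot vanish at $\omega=0$. Otherwise there would be a bounded non-zero solution with $\partial_{z}\psi\to0$ at both ends, for which the right-hand side of (\ref{eq:form}) would be zero. So ${\cal T}^{b}=O(\omega)$. It follows that $u^{b}$ and $\partial_{z}u^{b}$ are $O(\omega)$ at any fixed point, and hence that ${\bf d}=O(\omega)$, as required.

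For the second bound, (\ref{eq:mu}), (\ref{eq:form}) and the Cauchy-Schwarz inequality give $|u(z)|^{2}\le C(1+|z|)\int\bar uH_{\ell}u$ for every test function $u$. By duality, the kernel of $(H_{\ell}+\eta)^{-1}$ is at most $C(1+|z|)$ on the diagonal, for every $\eta>0$. We write this kernel in terms of the spectral measure and let $\eta\to0$.

Let us call a family $g^{b}_{\ell}(\omega)$ {\em rapid} if, for every $j$,
\begin{equation}
|g^{b}_{\ell}(\omega)|\le C_{j}\,\omega^{-1}(\lambda+\omega)^{-j}.
\end{equation}
For example, a family bounded by $C\omega^{-1}e^{-\epsilon\omega}$ becomes rapid when it is restricted to $\lambda\le C\Omega^{p}$. For a rapid family, (\ref{eq:sobolev}) and (\ref{eq:crude}) give
\begin{equation}
\sum_{\ell}\int_{\lambda+\omega>Y}\frac{d\omega}{\omega}(\lambda+\omega)^{j}|g^{b}_{\ell}|\sup_{|\tilde z-z|\le1}|\partial_{z}^{p}u^{b}(\tilde z)|^{2}\le C(1+|z|)Y^{-k}
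\label{eq:tail}
\end{equation}
for any fixed $j$, $p$, $k$ and all $Y>0$.

Now let $N$ be admissible, and let both points in (\ref{eq:D}) have $z$ in the interior of a compact interval $I$, with $\lambda_{0}$ chosen for this interval. The terms with $\lambda<\lambda_{0}\Omega^{2}$ form a rapid family. The others are exponentially small by (\ref{eq:barrier}) and (\ref{eq:sobolev}). Derivatives in time and angle cost only powers of $\omega$ and $\lambda$. Hence every derivative of (\ref{eq:D}) converges absolutely and locally uniformly, and $D[N]$ is smooth. The majorants depend on $N$ only through the constants in (\ref{eq:admissible}).

\section{Occupation Numbers for Two-horizon Black Holes}
\label{sec:choice}

\subsection{Moment Conditions}

We measure the departure of the state from equilibrium at horizon $a$ by the matrices
\begin{equation}
{\cal M}^{a}_{j}(\omega)=\sum_{\ell=0}^{\infty}\lambda^{2j+1}\sum_{b}\frac{N^{b}_{\ell}-n_{a}}{n_{a}}\,\Pi^{ab}_{\ell},\qquad j=0,1,2,\ldots
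\label{eq:moments}
\end{equation}
In this section we find an admissible $N$ such that
\begin{equation}
N^{a}_{\ell}-n_{a}\ \mbox{is rapid},\qquad{\cal M}^{a}_{j}(\omega)=0\qquad\mbox{for both $a$, all $j$ and all $\omega>0$}.
\label{eq:conditions}
\end{equation}
In section \ref{sec:regular} we show that these conditions imply (\ref{eq:main}).

The moments will be removed one at a time, using widely separated bands of $\ell$. This is the idea of the classical proof of Borel's lemma \cite{hormander}. The additional points here are that the two horizons are coupled, that $N$ must stay non-negative, and that the bands must grow only polynomially with $\omega$.

The ratio $n_{b}/n_{a}$ can be exponentially large in $\omega$, but it is at most $Ce^{C\omega}$. By (\ref{eq:tunnel}), tunnelling overcomes this factor:
\begin{equation}
\left(1+\frac{n_{b}}{n_{a}}\right)\|\Pi^{ab}_{\ell}\|\le Ce^{-\epsilon\lambda}\qquad(b\ne a,\ \lambda\ge\lambda_{0}\Omega^{2}).
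\label{eq:leak}
\end{equation}

\subsection{A Single Band of Multipoles}
\label{sec:band}

Fix $k\ge0$. We claim that there is a constant $C_{k}\ge\lambda_{0}$ with the following property. Let $L\ge C_{k}\Omega^{12}$, and let $Z^{+}$, $Z^{c}$ be real symmetric $2\times2$ matrices. Then there are real numbers $\alpha^{b}_{\ell}$ such that, for both $a$ and for $0\le j\le k$,
\begin{equation}
\sum_{L\le\lambda<2L}\lambda^{2j+1}\sum_{b}\frac{n_{b}}{n_{a}}\alpha^{b}_{\ell}\,\Pi^{ab}_{\ell}=\delta_{jk}Z^{a},\qquad
|\alpha^{b}_{\ell}|\le C_{k}L^{-2k-1}\max_{a}\|Z^{a}\| .
\label{eq:band}
\end{equation}
Constants in this subsection may depend on $k$.

Put $s=\lambda/L$, so that $\sigma_{\lambda}=\sigma_{L}+\ln s$. For horizon $a$ define
\begin{equation}
\tilde\Pi^{ab}_{\ell}=\frac{n_{b}}{n_{a}}S(-\sigma_{L})\Pi^{ab}_{\ell}S(-\sigma_{L})^{\top},\qquad
\tilde Z^{a}=L^{-2k-2}S(-\sigma_{L})Z^{a}S(-\sigma_{L})^{\top}.
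\end{equation}
The equations in (\ref{eq:band}) are equivalent to
\begin{equation}
\frac1L\sum_{L\le\lambda<2L}\sum_{b}s^{2j+1}\tilde\Pi^{ab}_{\ell}\,\alpha^{b}_{\ell}=\delta_{jk}\tilde Z^{a}.
\label{eq:scaled}
\end{equation}
From (\ref{eq:Sbound}), (\ref{eq:reflect}) and (\ref{eq:leak}) we have
\begin{equation}
\tilde\Pi^{ab}_{\ell}=\delta^{ab}\,{\bf h}{\bf h}^{\top}+O(\Omega^{2}L^{-1/2}),\qquad
{\bf h}=S(\ln s){\bf e}=\begin{pmatrix}\nu^{-1}\sin(\nu\ln s)\\ \cos(\nu\ln s)\end{pmatrix}.
\label{eq:scaledPi}
\end{equation}

Each matrix equation has three independent entries. So (\ref{eq:scaled}) prescribes the scalar products of $\alpha$ with $6(k+1)$ uniformly bounded functions of $(b,\ell)$, in the scalar product $L^{-1}\sum_{b,\ell}$. We look for $\alpha$ as a linear combination of these functions, and must therefore invert their Gram matrix ${\cal G}_{L}$. Replacing the sums by integrals over $s$ makes an error $O(\Omega/L)$, so that
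\begin{equation}
{\cal G}_{L}={\cal G}(\omega/\kappa_{+})\oplus{\cal G}(\omega/\kappa_{c})+O(\Omega^{2}L^{-1/2}).
\label{eq:gram}
\end{equation}
Here ${\cal G}(\nu)$ is the Gram matrix, in $L^{2}([1,2],ds)$, of
\begin{equation}
s^{2j+1}h_{1}^{2},\qquad s^{2j+1}h_{1}h_{2},\qquad s^{2j+1}h_{2}^{2},\qquad0\le j\le k .
\end{equation}

For $\nu>0$ these functions span the same space as the distinct powers $s^{2j+1}$, $s^{2j+1\pm2i\nu}$. At $\nu=0$ they become $s^{2j+1}$ multiplied by $\ln^{2}s$, $\ln s$ and $1$. In both cases they are linearly independent. By continuity, ${\cal G}(\nu)$ has a positive lower bound on every bounded interval of $\nu\ge0$. For large $\nu$ we use
\begin{equation}
h_{2}^{2}+\nu^{2}h_{1}^{2}=1,\qquad h_{2}^{2}-\nu^{2}h_{1}^{2}=\cos(2\nu\ln s),\qquad2\nu h_{1}h_{2}=\sin(2\nu\ln s).
\end{equation}
This change of basis has norm $O(\nu^{2})$. By the Riemann-Lebesgue lemma, the Gram matrix in the new basis has a positive definite limit as $\nu\to\infty$. Therefore
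\begin{equation}
{\cal G}(\nu)\ge\epsilon(1+\nu)^{-4}\qquad\mbox{for all }\nu\ge0 .
\end{equation}

If $L\ge C_{k}\Omega^{12}$ with $C_{k}$ large, the error in (\ref{eq:gram}) is less than half of this lower bound. Then $\|{\cal G}_{L}^{-1}\|\le C\Omega^{4}$, and the solution satisfies
\begin{equation}
|\alpha^{b}_{\ell}|\le C\Omega^{4}(\Omega+\ln L)^{2}L^{-2k-2}\max_{a}\|Z^{a}\|\le CL^{-2k-1}\max_{a}\|Z^{a}\| .
\end{equation}
This proves (\ref{eq:band}). The solution is given by an explicit matrix inversion, so it is measurable in $\omega$ whenever $L$ and $Z^{a}$ are.

\subsection{The Final State}
\label{sec:final}

Fix $T\ge0$ and a number $\omega_{*}\ge\lambda_{0}$. We start from
\begin{equation}
N^{b}_{\ell}(\omega)=\begin{cases}
n_{T},&\lambda<\omega_{*}\Omega^{2}\ \mbox{and}\ \omega\le\omega_{*},\\
0,&\lambda<\omega_{*}\Omega^{2}\ \mbox{and}\ \omega>\omega_{*},\\
n_{b},&\lambda\ge\omega_{*}\Omega^{2}.
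\end{cases}
\label{eq:start}
\end{equation}
Each moment (\ref{eq:moments}) of this family is bounded by a polynomial in $\Omega$. Indeed, for $\lambda<\omega_{*}\Omega^{2}$ the ratio $N^{b}_{\ell}/n_{a}$ is bounded and (\ref{eq:crude}) applies. For larger $\lambda$ only $b\ne a$ contributes, and (\ref{eq:leak}) applies.

We now modify $N$ in steps $k=0,1,2,\ldots$. Suppose that before step $k$ the moments with $j<k$ vanish and that every moment is polynomially bounded. Set $Z^{a}=-{\cal M}^{a}_{k}$. We can choose $L_{k}(\omega)$, equal to a constant times a power of $\Omega$, so that
\begin{equation}
L_{k}\ge\omega_{*}\Omega^{2},\qquad L_{k}\ge2L_{k-1},\qquad L_{k}\ge C_{k}\Omega^{12},\qquad L_{k}\ge C_{k}\max_{a}\|Z^{a}\| ,
\end{equation}
where the second condition is omitted for $k=0$. On the band $L_{k}\le\lambda<2L_{k}$, which has not been altered so far, we replace $n_{b}$ by $n_{b}(1+\alpha^{b}_{\ell})$, with $\alpha$ from (\ref{eq:band}). Then
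\begin{equation}
|\alpha^{b}_{\ell}|\le L_{k}^{-2k}\le1 .
\label{eq:small}
\end{equation}
The moments with $j\le k$ now vanish. The others remain polynomially bounded, by (\ref{eq:crude}) and (\ref{eq:leak}), so the induction continues.

The bands are disjoint, so this procedure defines a limiting family $N$. By (\ref{eq:small}),
\begin{equation}
0\le N^{b}_{\ell}\le\max(n_{T},2n_{b}),
\label{eq:uniform}
\end{equation}
and $N$ is admissible. To see that $N^{a}_{\ell}-n_{a}$ is rapid, fix $j$. On the bands with $k>j$, (\ref{eq:small}) gives $\lambda^{j}|N^{a}_{\ell}-n_{a}|\le2^{j}n_{a}$. All other modes with $N^{a}_{\ell}\ne n_{a}$ have $\lambda<2L_{j}$, which is a polynomial bound in $\Omega$. In both cases the exponential decay in $\omega$ supplies the required estimate.

Consequently the sums (\ref{eq:moments}) converge absolutely and can be evaluated band by band. The $j$-th moment is zero after step $j$, and each later band adds zero to it. Thus $N$ satisfies (\ref{eq:conditions}).

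Finally, let $\omega_{*}\to\infty$. For each $\ell$ and $\omega$ we eventually have $N^{b}_{\ell}=n_{T}$, while (\ref{eq:uniform}) does not depend on $\omega_{*}$. Dominated convergence, with the majorants of section \ref{sec:sums}, shows that $G_{N}-G_{T}\to0$ locally uniformly with all derivatives. This is the approximation property stated in the theorem.

\section{Regularity on the Horizons}
\label{sec:regular}

We now show that an admissible $N$ satisfying (\ref{eq:conditions}) has the property (\ref{eq:main}). Fix a horizon $a$. The renormalization terms cancel in the difference between two states, so we need only study
\begin{equation}
G_{N}-G_{T_{a}}=D[g],\qquad g^{b}_{\ell}=N^{b}_{\ell}-n_{a}.
\end{equation}

\subsection{Mode Sums}

Apply to $D[g]$ any number of derivatives with respect to $t$, $y$ and smooth local co-ordinates on the sphere, at either point, and then bring the points together. Time derivatives give powers of $\omega$. Angular derivatives give polynomials in $\lambda^{2}$, because
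\begin{equation}
\left.\frac{d^{j}P_{\ell}(x)}{dx^{j}}\right|_{x=1}=\frac{1}{2^{j}j!}\prod_{k=0}^{j-1}\left[\lambda^{2}-\left(k+\tfrac12\right)^{2}\right].
\end{equation}
Radial derivatives beyond the first can be eliminated using (\ref{eq:radialy}). The result is a finite linear combination, with coefficients bounded near the horizon, of sums
\begin{equation}
F(y)=\sum_{\ell}\lambda^{2j+1}\int_{0}^{\infty}d\omega\,\omega^{j'-1}\sum_{b}g^{b}_{\ell}\,\Re\left[\partial_{y}^{p}u^{b}\,\partial_{y}^{p'}\bar u^{b}\right],\qquad j,j'\ge0,\quad p,p'\in\{0,1\}.
\label{eq:F}
\end{equation}
We shall show that $F=O(X^{k})$ for every $k$. We split the sum at $\lambda+\omega=Y$, where $Y=X^{-1/4}$.

Consider first the part with $\lambda+\omega>Y$. The terms with $b=a$ form a rapid family, and so do those with $b\ne a$ and $\lambda<\lambda_{0}\Omega^{2}$. By (\ref{eq:tail}) they contribute $O((1+|y|)Y^{-k})$ for every $k$. For the remaining terms, (\ref{eq:tunnel}) and (\ref{eq:sobolev}) give $|\partial_{y}^{p}u^{b}|^{2}\le C\omega^{2}X^{-1}e^{-\epsilon\lambda}$ when $y\le y_{0}-1$. They contribute $O(X^{-1}Y^{-k})$ for every $k$. This part of $F$ therefore vanishes faster than any power of $X$.

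By (\ref{eq:Pi}), the other part is
\begin{equation}
\frac{4}{\kappa_{a}^{2}}\sum_{\ell}\lambda^{2j+1}\int_{\lambda+\omega\le Y}d\omega\,\omega^{j'}\,(\partial_{y}^{p}\Phi)^{\top}\,\Xi_{\ell}\,\partial_{y}^{p'}\Phi,\qquad
\Xi_{\ell}=\omega\sum_{b}g^{b}_{\ell}\,\Pi^{ab}_{\ell}.
\label{eq:low}
\end{equation}
The same division of the terms, together with (\ref{eq:tunnel}) and (\ref{eq:crude}), shows that $\|\Xi_{\ell}\|$ is bounded and decreases faster than any power of $\lambda+\omega$.

In (\ref{eq:low}) we have $\lambda^{2}X\le X^{1/2}$. By (\ref{eq:Phibound}) we may therefore replace $\Phi$ by the finite sum $\Phi_{0}+\cdots+\Phi_{k}$, with an error $O((1+|y|)^{2}X^{(k+1)/2})$. This finite sum and its derivative are bounded by $C\Omega(1+|y|)\lambda^{2k}$ for all $\ell$ and $\omega$. So we may next remove the restriction $\lambda+\omega\le Y$, with an error smaller than any power of $X$.

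The finite sum is a polynomial in $\lambda^{2}$ whose coefficients do not depend on $\ell$. At each frequency, what is left is thus a finite linear combination of entries of the matrices
\begin{equation}
\sum_{\ell}\lambda^{2j''+1}\Xi_{\ell}=\omega n_{a}{\cal M}^{a}_{j''}(\omega),\qquad j''\ge0 ,
\end{equation}
and all of these vanish. Since $k$ was arbitrary, $F$ vanishes faster than any power of $X$.

\subsection{Kruskal Components}

From (\ref{eq:kruskal}),
\begin{equation}
\partial_{U}=\frac{V}{2X}\left(\partial_{y}-\kappa_{a}^{-1}\partial_{t}\right),\qquad
\partial_{V}=\frac{U}{2X}\left(\partial_{y}+\kappa_{a}^{-1}\partial_{t}\right).
\end{equation}
For bounded $U$ and $V$, passing to Kruskal derivatives costs only a finite power of $X^{-1}$. The coincidence limit of every Kruskal derivative of $D[g]$ is therefore $O(X^{k})$ for every $k$. A derivative of such a coincidence limit is a sum of two others, so each of them extends smoothly, by zero, to $UV=0$.

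The difference in (\ref{eq:main}) is a polynomial in these coincidence limits, with no constant term. Its coefficients are built from the geometry and from expectation values in the state $G_{T_{a}}$, and they are smooth on horizon $a$ by section \ref{sec:result}. This proves (\ref{eq:main}), and shows that $G_{N}$ is regular on horizon $a$. The same $N$ satisfies (\ref{eq:conditions}) for both horizons, so the proof of the theorem is complete.

In particular the RSET is diagonal and bounded in the static frame. Dropping the brackets, its conservation equation reads
\begin{equation}
\frac{d}{dr}\left(r^{2}fT^{r}_{r}\right)=r^{2}f'\left(\tfrac12T^{\alpha}_{\alpha}-T^{\theta}_{\theta}\right)+2rfT^{\theta}_{\theta}.
\end{equation}
The integral of the right-hand side from $r_{+}$ to $r_{c}$ is therefore zero. This is the constraint in Eq. (38) of \cite{mtwy}. Contrary to the inference drawn there, it can be satisfied on every non-extremal Schwarzschild-de Sitter black hole.

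\subsection{The Role of the Lukewarm Condition}

If $T_{+}=T_{c}$, the conditions (\ref{eq:conditions}) have the obvious solution $N^{b}_{\ell}=n_{+}=n_{c}$, which is the state studied in \cite{wy}. Our corrections $N^{a}_{\ell}-n_{a}$ decrease faster than any power of $\ell$. We finish by showing that they can decrease exponentially only for a lukewarm black hole.

Suppose that, at one frequency, all the moments vanish and $|N^{a}_{\ell}-n_{a}|\le Ce^{-\epsilon\ell}$ for both $a$. By (\ref{eq:tunnel}) and (\ref{eq:crude}), $\Xi_{\ell}$ then decreases exponentially at each horizon. The function $\sum_{\ell}\lambda\,\Xi_{\ell}\cos\lambda\vartheta$ is real analytic in $\vartheta$, and its Taylor series at $\vartheta=0$ vanishes. Hence every $\Xi_{\ell}$ is zero. By (\ref{eq:Pi}),
\begin{equation}
\sum_{b}(N^{b}_{\ell}-n_{a})|u^{b}(z)|^{2}=0\qquad\mbox{for both $a$ and all $z$}.
\end{equation}
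Subtracting the two equations gives $n_{+}=n_{c}$, that is, $T_{+}=T_{c}$. For unequal temperatures, then, any solution of (\ref{eq:conditions}) must alter infinitely many multipoles at every frequency.

\section{Conclusions}
\label{sec:conc}

We have shown that a static, time-reversal invariant state with regular $\langle\phi^{2}\rangle_{\rm ren}$ on the future and past event and cosmological horizons exists on every non-extremal Reissner-Nordstr\"om-de Sitter black hole, for any scalar field with $m^{2}+\xi R>0$. Previously this was known together with a regular RSET only for lukewarm black holes \cite{wy,bo2,sanders}. In our states the RSET and all other local expectation values are smooth on both horizons. Their horizon values, and all their derivatives there, are those of the thermal state at the temperature of the horizon in question.

The construction relies on the infinitely many multipoles trapped near each horizon. These are absent in two dimensions, where a regular RSET for a conformal field does force the temperatures to agree \cite{mtwy}. In four dimensions, regular states can approximate the Boulware state, or a thermal state at any temperature, on any compact part of the static region. Regularity of local expectation values therefore does not single out the Hartle-Hawking state, even on a lukewarm black hole.

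Our states are defined in the static region and are far from unique, and we do not claim that any of them is physically preferred. By the Kay-Wald theorem \cite{kay}, for $T_{+}\ne T_{c}$ they do not extend to invariant Hadamard states across both bifurcate horizons. Our bounds near the horizons are also not uniform in $\omega_{*}$, so they do not show that the back-reaction is small. It remains open how small the RSET can be made, and whether there is a similar construction for rotating black holes.

\end{document}
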